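\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\title{\bf On panchromatic colourings of a family\\ with a Hall-type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A family $F=(A_1,\ldots,A_n)$ of $t$-element sets is colourable if its elements can be given $t$ colours so that no set repeats a colour. It is choosable if this can be done from arbitrary lists of $t$ colours. Kostochka and Woodall [Combinatorica {\bf 21} (2001), 515--541] studied the Hall-type conditions that force these properties, and left two gaps. They proved that $F$ is colourable when any $k\ge1$ of its sets cover at least $((t^2-2t+2)k+t-1)/t$ elements, except possibly for $t=3$ and $t=5$. They also placed the Hall ratio threshold $c_t$ for choosability between $t-2+3/(t+1)$ and $t-2+4/(t+2)$. We close both gaps: their condition suffices for every $t\ge3$, and $c_t=t-2+3/(t+1)$. We also prove that the same condition makes $F$ choosable when $t$ is even, and does so for odd $t$ once the bound is raised by $1/t$.
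\end{abstract}

\section{Introduction}

Let $F=(A_1,\ldots,A_n)$ be a family of sets of size $t$. A \emph{panchromatic colouring} of $F$ colours the elements so that every set receives $t$ different colours. We call $F$ \emph{colourable} if it has such a colouring with colours from $[t]=\{1,\ldots,t\}$. We call it \emph{choosable} if it has one whenever each element must take its colour from a prescribed list of $t$ colours. Throughout, $t\ge3$ and $q=t^2-2t+2$.

Hall's theorem \cite{hall} derives a system of distinct representatives from a lower bound on the sizes of unions. Lov\'asz \cite{lovasz} showed that a slightly stronger bound gives a $2$-colouring with no monochromatic set. Kostochka and Woodall \cite{kw} considered $t$ colours and conditions of the form
\[
t\,\Big|\bigcup_{i\in I}A_i\Big|\ge q|I|+\tau\quad\mbox{for every nonempty } I\subseteq\{1,\ldots,n\}. \eqno(H_\tau)
\]
They proved that $(H_{t-1})$ implies colourability, except possibly when $t=3$ or $5$. For lists they used the \emph{Hall ratio} $h(F)=\min_{I\ne\emptyset}|\bigcup_{i\in I}A_i|/|I|$. Let $c_t$ be the least number such that $h(F)>c_t$ implies choosability. They showed that
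\[
t-2+\frac3{t+1}\le c_t\le t-2+\frac4{t+2}.
\]
We know of no later work that closes either gap.

One family is extremal for both problems. Let $F^*$ consist of $A_0=[t]$ and $A_i=\{0,i\}\cup P_i$ for $1\le i\le t$, where the $P_i$ are disjoint sets of $t-2$ new elements. It is not colourable, since the element $0$ must avoid all the colours on $A_0$. Any $j\ge1$ of the sets $A_1,\ldots,A_t$ cover $1+j(t-1)$ elements, and together with $A_0$ they cover $t+1+j(t-2)$. Hence $F^*$ satisfies $(H_{t-2})$, and $h(F^*)=t-2+3/(t+1)$.

We prove the following for all $t\ge3$.
\begin{itemize}
\item $(H_{t-1})$ implies that $F$ is colourable.
\item $(H_t)$ implies that $F$ is choosable.
\item $c_t=t-2+3/(t+1)$.
\end{itemize}
For even $t$, parity makes $(H_t)$ equivalent to $(H_{t-1})$, so the second statement is sharp. For odd $t$ we do not decide whether $(H_{t-1})$ suffices for choosability.

The plan for the first two statements comes from He and Lu's proof \cite{helu} of Chang's conjecture \cite{chang} on the number of systems of distinct representatives. They enlarge the class of families and then shift one element onto another. The shift preserves Hall's condition with surplus unless the pair is saturated, and they merge tight subfamilies to show that saturation cannot block every shift. We use the same scheme, with a shift that preserves the absence of a colouring. In our case a shift costs two units of surplus, so saturation need not be transitive. Theorem \ref{three} takes the place of transitivity.

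Two other ideas are borrowed. Contracting a coloured tight set (Theorem \ref{floor}) and identifying two elements are steps of the potential method of Kostochka and Yancey \cite{ky}. Their edge bound for colour-critical graphs is the closest relative of our first statement, but it concerns ordinary colourings only. Identifying elements with different lists is made possible by the correspondence colourings of Dvo\v{r}\'ak and Postle \cite{dp}. The value of $c_t$ is found by a separate argument in Section 5.

We now define the enlarged class. A \emph{mixed family} $F$ on a finite set $V$ has members of two kinds, with repetition allowed: \emph{cliques} of size $t$ and \emph{links} of size $2$. Each element $v$ of a clique $K$ has an injective \emph{labelling} $\phi_{K,v}:[t]\to\mathbb N$. Each link $uv$ has a permutation $\pi_{uv}=\pi_{vu}^{-1}$ of $[t]$. A \emph{colouring} is a map $g:V\to[t]$ such that
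\begin{itemize}
\item in each clique $K$, the labels $\phi_{K,v}(g(v))$, $v\in K$, are distinct;
\item on each link $uv$, we have $g(v)\ne\pi_{uv}(g(u))$.
\end{itemize}
A \emph{partial colouring} satisfies these conditions among the coloured elements. A member is \emph{plain} if its maps are identities, and $F$ is plain if all its members are. A family of $t$-sets with lists is a mixed family without links, in which $\phi_{K,v}$ enumerates the list of $v$.

If $U\subseteq V$ contains $\ell(U)$ links and $k(U)$ cliques, its \emph{surplus} is
\[
\rho(U)=t|U|-2\ell(U)-q\,k(U).
\]
For a family without links and $\tau\le t$, condition $(H_\tau)$ says that $\rho(U)\ge\tau$ for all nonempty $U$. We treat two settings together:
\begin{quote}
(P) $\tau=t-1$, and only plain families are allowed;\\
(L) $\tau=t$, and all mixed families are allowed.
\end{quote}
An allowed family is \emph{admissible} if $\rho(U)\ge\tau$ for all nonempty $U$. It is \emph{critical} if it is admissible, has no colouring, and has as few elements as possible subject to this. We shall show that no critical family exists.

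Let $d(v)$ and $m(v)$ be the numbers of links and of cliques containing $v$, and put $\deg v=d(v)+(t-1)m(v)$. Counting elements and members gives
\begin{equation}\label{sub}
\rho(U\cup U')\le\rho(U)+\rho(U')-\rho(U\cap U').
\end{equation}
If a clique $K$ meets $U$ in $i$ elements, where $2\le i\le t-1$, then
\begin{equation}\label{close}
\rho(U\cup K)\le\rho(U)+t(t-i)-q\le\rho(U)-i(i-1),
\end{equation}
because $q-t(t-i)-i(i-1)=(i-2)(t-1-i)$.

\section{A shift for a critical family}

An element of a clique $K$ is \emph{shared} if it lies in another clique. Let $K^\circ$ be the set of unshared elements of $K$. An element $x\in K^\circ$ is \emph{weak} if $d(x)=1$, and the other end of its link is its \emph{partner}. For $T\subseteq K^\circ$ put $\sigma(T)=\sum_{v\in T}(d(v)-1)$. We call $K$ \emph{light} if
\[
|K^\circ|\ge t-1\quad\mbox{and}\quad\sigma(K^\circ)\le\max\{0,|K^\circ|-3\}.
\]

\begin{theorem}\label{basic}
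Let $F$ be critical.

{\rm(a)} If $m(v)\le1$, then all of $V-v$ can be given a partial colouring.

{\rm(b)} Every element has degree at least $t$.

{\rm(c)} $F$ has a light clique.
\end{theorem}
\begin{proof}
(a) Delete $v$ and its links. If $v$ lies in a clique $K$, replace $K$ by one link on each pair of $K-v$, with a permutation that forbids all pairs of colours having equal labels. The new family is admissible by (\ref{close}), and it has fewer elements. So it has a colouring.

(b) If $\deg v<t$, then $m(v)\le1$, and the partial colouring in (a) extends to $v$.

(c) We have
\[
0<\rho(V)=(t-2)k(V)-\sum_{v\in V}(\deg v-t).
\]
Divide $\deg v-t$ equally among the cliques containing $v$, if there are any. Some clique $K$ receives less than $t-2$ in total. An unshared element gives it $d(v)-1\ge0$. A shared element gives it at least $t-1-t/m(v)\ge(t-2)/2$. Thus $K$ has at most one shared element. If it has none, then $\sigma(K^\circ)\le t-3$. If it has one, then $\sigma(K^\circ)<(t-2)/2$, so $\sigma(K^\circ)\le\max\{0,t-4\}$.
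\end{proof}

By (b), a light clique of a critical family has at least $\min\{3,|K^\circ|\}$ weak elements. A weak element $x$ is subject to $t$ constraints: one from each other element of $K$, and one from its link. Each forbids at most one colour. A partial colouring \emph{saves} at $x$ if the constraints whose other ends are coloured forbid fewer colours than there are such constraints.

\begin{theorem}\label{extend}
Let $K$ be a light clique of a critical family, and let $x\in K$ be weak. Obtain $T$ from $K^\circ$ by removing at most one element other than $x$, and possibly one further element that is not weak. Then no partial colouring of $V\setminus T$ saves at $x$.
\end{theorem}
\begin{proof}
Put $r=|T|$. Removing an element that is not weak lowers $\sigma$, so in all cases $\sigma(T)\le\max\{0,r-2\}$. List $T$ as $v_1=x,v_2,\ldots,v_r$ in nondecreasing order of $d$. If $d(v_p)\ge p$ for some $p\ge2$, then $\sigma(T)\ge(p-1)(r-p+1)\ge r-1$, which is impossible.

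Given a partial colouring that saves at $x$, colour $v_r,\ldots,v_1$ in turn. For $p\ge2$, at most $(t-p)+d(v_p)\le t-1$ colours are forbidden at $v_p$. Because of the saving, at most $t-1$ are forbidden at $x$. We obtain a colouring of $F$, a contradiction.
\end{proof}

\begin{theorem}\label{plain}
The maps of a critical family can be changed so that it stays critical and a given light clique $K$ becomes plain.
\end{theorem}
\begin{proof}
Only setting (L) needs an argument. Let $x\in K$ be weak and let $\Lambda$ be the image of $\phi_{K,x}$. For each $v\in K$, change the values of $\phi_{K,v}$ that lie outside $\Lambda$ so as to obtain a bijection onto $\Lambda$.

Suppose that the new family has a colouring. It is not a colouring of $F$, so some $y\in K-x$ has an old label outside $\Lambda$. Choose $y$ to be shared if possible, and uncolour $K^\circ-y$. Any other coloured element of $K$ is shared and has its old label in $\Lambda$. So we have a partial colouring of $F$. It saves at $x$, since $y$ forbids no colour there. This contradicts Theorem \ref{extend}.

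Thus the new family is critical. Renaming the labels of $K$ and the colours at each of its elements makes $K$ plain.
\end{proof}

Now let $K$ be light and plain. Let $x\in K$ be weak, and suppose that its partner $u$ is not a weak element of $K$. Consider a link $vb$ with $v\in K^\circ\setminus\{x,u\}$. Note that $b\ne x$. We call this link \emph{saturated for $x$} if some set $U$ satisfies
\[
u,b\in U,\qquad v,x\notin U,\qquad\rho(U)\le\tau+1.
\]
If $b=u$, then $U=\{u\}$ is such a set. When the link is unsaturated, we can \emph{shift} it from $v$ to $u$. This replaces it by a link $ub$ that forbids
\[
\pi_{bv}(g(b))=\pi_{ux}(g(u)).
\]

\begin{theorem}\label{shift}
Let $F$ be critical, and let $K$, $x$ and $u$ be as above.

{\rm(a)} Shifting an unsaturated link gives a critical family in which $K$ is light.

{\rm(b)} If $u\notin K$ and $z\in K$ is shared, then some set $U$ with $u,z\in U$ and $x\notin U$ has $\rho(U)\le\tau+t-1$.
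\end{theorem}
\begin{proof}
(a) The surplus falls only for sets that contain $u$ and $b$ but not $v$, and it falls by $2$. Such a set does not contain $K$, so removing $x$ from it does not raise its surplus. As the link is unsaturated, the new family is admissible. Also $\sigma(K^\circ)$ does not increase.

Suppose that the new family has a colouring $g$, and put $\alpha=\pi_{ux}(g(u))$. Since $g(x)\ne\alpha$ and all $t$ colours occur on $K$, some $y\in K-x$ has colour $\alpha$. If $y=v$, then the new link gives $\pi_{bv}(g(b))\ne g(v)$, so $g$ colours $F$. Otherwise uncolour $T=K^\circ\setminus\{y,u\}$, which contains $v$ and $x$. What remains is a partial colouring of $F$. It saves at $x$, because $y$ and the link $ux$ both forbid $\alpha$. This contradicts Theorem \ref{extend}.

(b) Suppose that there is no such set. Then no member contains both $u$ and $z$, since such a member would avoid $x$ and have surplus at most $2t-2$.

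Delete the member $K$, the element $x$ and its link. Replace $z$ by $u$ in all remaining members. Adjust their maps so that colour $\alpha$ on $u$ acts in them as colour $\pi_{ux}(\alpha)$ on $z$ did. A set not containing $u$ keeps its surplus. A set $U$ containing $u$ has new surplus $\rho(U+z)-t\ge\tau$. So the new family is admissible and smaller, and it has a colouring $g$.

Put $g(z)=\pi_{ux}(g(u))$ and leave $K^\circ$ uncoloured. This partial colouring of $F$ saves at $x$, contrary to Theorem \ref{extend}.
\end{proof}

\section{Saturated sets of a critical family}

In setting (P), a link is \emph{redundant} if both its ends lie in another member. Deleting redundant links one at a time keeps a family critical.

\begin{theorem}\label{floor}
Let $F$ be critical, and in setting {\rm(P)} suppose that it has no redundant link. Then $\rho(U)\ge t$ for every nonempty proper subset $U$ of $V$.
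\end{theorem}
\begin{proof}
Only setting (P) needs an argument. Suppose that $\rho(U)=t-1$. If $|U|\le t$ and $U$ is not a clique, then $\rho(U)\ge|U|(t-|U|+1)\ge t$. If $U$ is a clique, then it contains no link and, by admissibility, no second clique, so $\rho(U)=2t-2$. Hence $|U|>t$.

By (\ref{close}), a member not contained in $U$ meets $U$ in at most one element. By minimality, the members contained in $U$ have a colouring. Delete these members and replace $U$ by a new plain clique $A=\{a_1,\ldots,a_t\}$. In the other members, substitute $a_i$ for each element of $U$ that has colour $i$.

Let $\rho^*$ be the new surplus. It agrees with $\rho$ on sets disjoint from $A$. If $W$ meets $A$, then
\[
\rho^*(W)-\rho^*(W\cap A)\ge\rho((W\setminus A)\cup U)-\rho(U)\ge0,
\]
and $\rho^*(W\cap A)\ge t$. Thus the new family is admissible and smaller, so it has a colouring. Giving each element of $U$ the colour of its substitute colours $F$, a contradiction.
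\end{proof}

Let $F$ be as in Theorem \ref{floor}, and fix a proper subset $V_0$ of $V$. For nonempty $S\subseteq V_0$ define
\[
f(S)=\min\{\rho(U):S\subseteq U\subseteq V_0\}.
\]
Then $f\ge t$, and (\ref{sub}) gives
\begin{equation}\label{merge}
f(S\cup S')\le f(S)+f(S')-f(C)\qquad\mbox{if }\emptyset\ne C\subseteq S\cap S'.
\end{equation}
Merging two sets of surplus $t+1$ by (\ref{merge}) may give surplus $t+2$. The next theorem avoids this loss by using three sets.

\begin{theorem}\label{three}
Let $a,b,c\in V_0$, not necessarily distinct, and let $\gamma\le2t-1$. If $f(\{a,b\})\le t+1$, $f(\{a,c\})\le\gamma$ and $f(\{b,c\})\le\gamma$, then $f(\{a,b,c\})\le\gamma$.
\end{theorem}
\begin{proof}
Let $P$, $Q$ and $R$ attain the minima for $\{a,b\}$, $\{a,c\}$ and $\{b,c\}$. If $\rho(P\cap Q)\ge\rho(P)$, then $\rho(P\cup Q)\le\gamma$ by (\ref{sub}), and we are done. The same applies to $R$. So assume that
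\[
\rho(P)=t+1,\qquad\rho(P\cap Q)=\rho(P\cap R)=t.
\]
If $P\cap Q$ and $P\cap R$ met, their union would contain $a$ and $b$ and have surplus at most $t$, contrary to the choice of $P$. Hence $P\cap Q\cap R=\emptyset$.

Apply inclusion--exclusion. It counts each element of $P\cup Q\cup R$ once. It counts a member once if the member lies in one of the three sets, and otherwise not at all. Therefore
\begin{align*}
\rho(P\cup Q\cup R)&\le\rho(P)+\rho(Q)+\rho(R)-\rho(P\cap Q)-\rho(P\cap R)-\rho(Q\cap R)\\
&\le t+1+2\gamma-3t\le\gamma,
\end{align*}
where we used $c\in Q\cap R$.
\end{proof}

\section{Light cliques of a critical family}

We now show that the shifts at a light clique cannot all be blocked.

\begin{theorem}\label{none}
In both settings, every admissible family has a colouring.
\end{theorem}
\begin{proof}
Suppose not. Among all critical families and their light cliques, choose $F$ and $K$ to minimise $\sum_{v\in K}d(v)$. In setting (P), delete redundant links. This keeps $K$ light and does not increase the sum. By Theorem \ref{plain}, we may assume that $K$ is plain.

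\medskip
\emph{Step 1: no weak element of $K$ has its partner in $K$.} In setting (P) such a link would be redundant. So consider setting (L), and let $x$ be weak with partner $u\in K$.

First suppose that $u$ is weak. Then $t\le\rho(K)\le2t-4$, so $t\ge4$ and $K$ has a third weak element $y$. Colour $V-x$ by Theorem \ref{basic}(a), and uncolour $u$ and $y$. Three colours are unused on $K$, and at least two of them are allowed at $y$. After $y$ is coloured, the other two can be put on $x$ and $u$ in some order, unless $\pi_{ux}$ interchanges them. A permutation cannot interchange two different pairs among three colours. So one choice at $y$ leads to a colouring of $F$, a contradiction.

Now suppose that $u$ is not weak. Shift links that are unsaturated for $x$ as long as possible. Each shift raises $d(u)$, so the process stops. By Theorem \ref{shift}(a), the resulting family is critical.

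In that family, every $v\in K^\circ\setminus\{x,u\}$ has a link, and this link is saturated. Adding $v$ to the witnessing set gives a set that contains $u$ and $v$, avoids $x$, and has surplus at most $2t-1$. For a shared element $z\ne u$, use the set $\{u,z\}$, of surplus at most $2t$. We have $t-2$ sets, all containing $u$. By (\ref{sub}), their union $U$ satisfies
\[
\rho(U)\le t+(t-2)(t-1)+1.
\]
Adding $x$ brings in its link and the clique $K$. So $\rho(U+x)\le\rho(U)+t-2-q\le t-1$, contrary to admissibility.

\medskip
\emph{Step 2: the saturated sets.} Return to $F$. Let $X$ be the set of weak elements of $K$, and let $N$ be the set of their partners. Define $f$ with $V_0=V\setminus X$. By Step 1, $N\cap K=\emptyset$, and no link joins two elements of $K$ of which one is weak.

A shift to an element of $N$ would lower $\sum_{v\in K}d(v)$. Hence, for every $x\in X$, every link at an element of $K^\circ-x$ is saturated for $x$. The witnessing sets do not contain $K$, so removing elements of $X$ from them does not raise their surplus. We may therefore take them inside $V_0$. The same holds for the sets in Theorem \ref{shift}(b). This gives three bounds for every $u\in N$:
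\begin{align}
f(\{u,u'\})&\le\tau+1 &&\mbox{for }u'\in N,\label{b1}\\
f(\{u,z\})&\le\tau+t-1 &&\mbox{for }z\in K\setminus K^\circ,\label{b2}\\
f(\{u,v\})&\le2t-2 &&\mbox{for }v\in K^\circ\setminus X.\label{b3}
\end{align}
The first comes from the links of the weak elements, and the second is Theorem \ref{shift}(b). For the third, take two links at $v$. Their witnessing sets contain $u$ and avoid $v$, so their union has surplus at most $2(\tau+1)-t$. Adding $v$ raises this by at most $t-4$, giving at most $2\tau-2\le 2t-2$.

\medskip
\emph{Step 3: merging.} Choose $u_1,u_2\in N$, possibly equal, so that $C=\{u_1,u_2\}$ maximises $f(C)$. By (\ref{b1}), $f(C)\le\tau+1\le t+1$. Theorem \ref{three} with $\gamma=f(C)$ gives $f(C+u)\le f(C)$ for every $u\in N$. Repeated use of (\ref{merge}) yields
\[
f(N)=f(C)\le\tau+1.
\]
If $K$ has a shared element $z$, then (\ref{b2}) and Theorem \ref{three} give $f(C+z)\le\tau+t-1$. By (\ref{merge}),
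\[
f(N+z)\le\tau+1+(t-2).
\]
By (\ref{b3}) and (\ref{merge}), each element of $K^\circ\setminus X$ can be added at a cost of at most $t-2$. So some $U\subseteq V_0$ contains $N\cup(K\setminus X)$ and satisfies
\[
\rho(U)\le\tau+1+(t-2)(t-|X|).
\]
Adding $X$ brings in $|X|$ links and the clique $K$. Therefore
\[
\rho(U\cup X)\le\tau+1+t(t-2)-q=\tau-1,
\]
contrary to admissibility.
\end{proof}

\section{The Hall ratio of a family that is not choosable}

We use two classical results. Borodin \cite{borodin} and Erd\H{o}s, Rubin and Taylor \cite{ert} proved the following. If a connected graph has a block that is neither complete nor an odd cycle, then it can be properly coloured from any lists whose sizes are at least the degrees. De Bruijn and Erd\H{o}s \cite{bruijn} proved that if the edges of a complete graph on $r\ge3$ vertices are partitioned into smaller complete graphs, then there are at least $r$ of them.

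\begin{theorem}\label{ratio}
If a family $F=(A_1,\ldots,A_n)$ of $t$-sets is not choosable, then $h(F)\le t-2+3/(t+1)$.
\end{theorem}
\begin{proof}
Fix lists from which $F$ cannot be coloured. Let $\Gamma$ be the graph joining two elements whenever they lie in a common set. Let $W$ be minimal such that $\Gamma[W]$ cannot be properly coloured from these lists. Put
\[
B_i=A_i\cap W,\qquad s_i=|B_i|,\qquad I=\{i:s_i\ge2\}.
\]
From now on, only indices in $I$ are considered. For $v\in W$ let $D(v)=\sum_{i:\,v\in B_i}(s_i-1)$. By minimality, $D(v)\ge\deg_{\Gamma[W]}(v)\ge t$. Let $Y=\{v\in W:D(v)=t\}$.

Each $v\in Y$ lies in at least two of the sets $B_i$, since $s_i-1<t$. Two such sets meet only in $v$, since $D(v)=\deg_{\Gamma[W]}(v)$. Also, for $Z\subseteq Y$, every block of $\Gamma[Z]$ is complete or an odd cycle. Otherwise, a colouring of $W$ minus the component of $\Gamma[Z]$ containing that block would extend to $W$.

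We claim that every $Z\subseteq Y$ meets at least $|Z|$ of the sets $B_i$. Take a minimal $Z$ for which this fails. No $B_i$ meets $Z$ in exactly one element, as that element could be removed from $Z$. Thus $\Gamma[Z]$ has minimum degree at least $2$. Let $B$ be the vertex set of a block of $\Gamma[Z]$ containing at most one cut vertex. Then $|B|\ge3$.

Consider the sets $B_i$ that meet $B$ in at least two elements. Their traces on $Z$ are complete subgraphs, so they lie inside $B$, and they partition the edges of the block. If the block is a cycle of length at least $5$, there are $|B|$ of them. Suppose that the block is complete. A vertex of $B$ that is not a cut vertex lies in two of these traces, so no trace is all of $B$. By the de Bruijn--Erd\H{o}s theorem, there are again at least $|B|$ of them. None of these sets meets $Z\setminus B$, which by minimality meets at least $|Z|-|B|$ others. This contradiction proves the claim.

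In particular $|Y|\le|I|$. Hence
\[
(t+1)|W|\le\sum_{v\in W}D(v)+|Y|\le\sum_{i\in I}\big(s_i(s_i-1)+1\big)\le\sum_{i\in I}\big((t+1)(s_i-2)+3\big).
\]
In the last step, the terms differ by $(s_i-2)(t-s_i)\ge0$. It follows that
\[
\Big|\bigcup_{i\in I}A_i\Big|\le|W|+\sum_{i\in I}(t-s_i)\le\Big(t-2+\frac3{t+1}\Big)|I|.
\]
\end{proof}

\section{The conclusion about colourings}

Apply Theorem \ref{none} to families without links, in settings (P) and (L). Together with Theorem \ref{ratio} and the family $F^*$, this gives our result.

\begin{theorem}\label{main}
Let $t\ge3$, and let $F$ be a family of $t$-sets.

{\rm(a)} If any $k\ge1$ sets of $F$ cover at least $((t^2-2t+2)k+t-1)/t$ elements, then $F$ is colourable.

{\rm(b)} If any $k\ge1$ sets of $F$ cover at least $((t^2-2t+2)k+t)/t$ elements, then $F$ is choosable. For even $t$, this is the same condition as in {\rm(a)}.

{\rm(c)} $c_t=t-2+3/(t+1)$.
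\end{theorem}

Part (a) includes the cases $t=3$ and $t=5$ left open in \cite{kw}, and part (c) determines the threshold studied there.

Part (b) also has a form for edge colourings. Let $G$ be a multigraph of maximum degree at most $t$. For each vertex, take the set of incident edges and pad it to size $t$ with new elements. If a vertex set $S$ spans $e(S)$ edges, the corresponding sets cover $t|S|-e(S)$ elements. Hence $G$ is $t$-edge-choosable whenever $e(S)\le(2-2/t)|S|-1$ for every nonempty $S$.

\end{document}
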